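\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Hopping range in hole-doped cuprates and a linear law for
$T_{c\max}$ at strong pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal transition temperature of the hole-doped cuprates is known to
correlate with the range $r$ of the intralayer hopping. We derive such a
relation, and its form, from the $t$-$J$ model on the axial-orbital band in
the limit of strong exchange and many spin components. Phase fluctuations and
the exclusion of double occupancy are kept exactly. The nearest-neighbor
hopping drops out, the pair correlations have $d$-wave signs at every hole
doping, and the whole phase diagram scales with $r$, so that
$T_{c\max}\propto r$. Summing the band to all orders in $r$ changes the two
surviving couplings by a fraction below $0.4r^{4}$. In a multilayer, the
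bonding subband gives the largest scale. For weak exchange we prove the
opposite trend: at fixed doping, the BCS $d$-wave coupling decreases strictly
with $r$ whenever the Fermi surface is hole-like.
\end{abstract}

\maketitle

The highest transition temperature that doping can produce, $T_{c\max}$,
differs by a factor of three among cuprates whose CuO$_2$ layers are nearly
identical. Pavarini \textit{et al.}~\cite{Pavarini} traced the variation of
the calculated conduction band to one number, the hopping range $r$, and found
that $T_{c\max}$ rises with it. For multilayers, the relevant $r$ was that of
the bonding subband. This finding was empirical and came without a functional
form, and later calculations disagree even about its sign. An increase has
been obtained from the Van Hove singularity~\cite{vH}, from BCS theory with
Cu $4s$-$3d$ exchange~\cite{Dimitrov}, and from variational wave functions,
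whose maximal zero-temperature pair correlation grows in proportion to the
diagonal hopping~\cite{Shih}. Long hoppings also widen the superconducting
dome of the Emery model~\cite{Jacob}. In spin-fluctuation
theory~\cite{Sakakibara} and in density-matrix renormalization studies of the
$t$-$J$ model~\cite{Jiang}, on the other hand, the longer hoppings weaken the
pairing of holes. The trend has therefore been ascribed to other variables,
such as the $d_{3z^2-1}$ admixture~\cite{Sakakibara} or the charge-transfer
energy~\cite{Weber}. We know of no controlled limit of a doped Mott insulator
in which the dependence of the true $T_{c\max}$ on $r$ has been derived.

The band in question follows from the four-orbital model of Andersen
\textit{et al.}~\cite{Andersen,Pavarini}. For flat layers, and after the
linearization in energy used in those papers, it reads
\begin{equation}
\varepsilon(\mathbf k)=-4t_0\,w(\mathbf k),\qquad
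w=u+\frac{\gamma v^{2}}{1-\gamma u},
\label{band}
\end{equation}
with $u,v\equiv\frac12(\cos k_x\pm\cos k_y)$ and
$\gamma\equiv2r=1/(1+s)$. The parameter $s>0$ measures the height of the axial
orbital above the Fermi level, so $0<r<\frac12$. The scale $t_0$ is
essentially common to all families. The Fourier coefficients $h(\mathbf R)$ of
(\ref{band}) define the hopping integrals $h(1,0)=-t$, $h(1,1)=t'$, and
$h(2,0)=-t''$. To lowest order in $r$, they are $t=t_0$ and
\begin{equation}
t'=2t''=r\,t_0 .
\label{low}
\end{equation}
We set $k_B$, $\hbar$, and the lattice constant to unity, and write the number
of electrons per site as $1-\delta$.

Here we add a nearest-neighbor exchange $J$, independent of $r$, and study
the two ends of its range. When the singlets are tightly bound, we find
\begin{equation}
T_c(\delta)=t'\,\Theta(\delta,\,t''/t'),
\label{scale}
\end{equation}
where the function $\Theta$ contains no other material parameter. With the
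hoppings (\ref{low}), this gives
\begin{equation}
T_{c\max}=C\,r\,t_0,\qquad 0<C\le 3\pi/14 ,
\label{law}
\end{equation}
and we show that the full band departs from (\ref{low}) by at most 1\% for
$r\le0.4$. When the pairing is weak, $T_c$ at any fixed $\delta\le0.16$
instead falls with $r$ throughout $0.1\le r<\frac12$.

Two ingredients are known. A single pair bound on neighboring sites can move
at first order in $t'$ and can have $d$ symmetry; ideal-gas estimates of $T_c$
have been based on this~\cite{light}. Also, a doped valence-bond state is
described by a quantum dimer model~\cite{RK}, which becomes controlled for many
spin components~\cite{largeN,Punk}. What we add is the consequence for the band
(\ref{band}) at finite doping: the law (\ref{law}) with its bounds, its
multilayer form, and the proof that weak pairing gives the reverse.

We begin by summing $t'$ and $t''$ to all orders. With
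$\alpha,\beta\equiv\frac12(k_x\pm k_y)$, we have $u=\cos\alpha\cos\beta$ and
$v^2=\sin^2\!\alpha\,\sin^2\!\beta$, and a zone average
$\langle\ldots\rangle$ is an independent average over $\alpha$ and $\beta$.
Hops within a sublattice come from the part of $w$ that is even in $u$, which
is $\sum_{m\ge0}\gamma^{2m+1}v^2u^{2m}$. Define
\[
I_m\equiv\langle\sin^2\!\alpha\cos^{2m}\!\alpha\rangle
=\frac{4^{-m}}{2(m+1)}\binom{2m}{m}.
\]
Inserting $\cos2\alpha$ into this average gives $2I_{m+1}-I_m=g_mI_m$, where
$g_m=(m-1)/(m+2)$. Since $t'=-4t_0\langle w\cos2\alpha\rangle$ and
$t''=4t_0\langle w\cos2\alpha\cos2\beta\rangle$,
\begin{equation}
\begin{aligned}
t'&=rt_0\,(1-\Delta'), &
\Delta'&=8\sum_{m\ge2}g_mI_m^2\gamma^{2m},\\
t''&=\tfrac12rt_0\,(1+\Delta''), &
\Delta''&=16\sum_{m\ge2}g_m^2I_m^2\gamma^{2m}.
\end{aligned}
\label{hop}
\end{equation}
There is no term of order $r^3$, because $g_1=0$. The terms with
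$2\le m\le8$ contribute $0.00256$ to $\sum g_mI_m^2$ and $0.00105$ to
$\sum g_m^2I_m^2$. The Gauss-Kummer series, $\sum_{m\ge0}I_m^2=4/\pi-1$,
shows that the rest of either sum is below $0.00047$. Hence
\begin{equation}
0<\Delta',\,\Delta''<0.0244\,\gamma^4<0.4\,r^4 .
\label{delta}
\end{equation}
Both hoppings increase strictly with $r$. For $t''$ this is evident. For $t'$,
we use $I_m^2\le1/[4\pi m(m+1)^2]$, which gives
$8(2m+1)g_mI_m^2\le4/[\pi(m+1)(m+2)]$ and therefore
$dt'/dr\ge t_0[1-4/(3\pi)]$.

For the interacting system we take the Sp($N$) form of the $t$-$J$
model~\cite{largeN}, with $N$ even and at most \emph{one} electron per site:
\begin{equation}
H=\sum_{ij\sigma}h(i-j)\,c^\dagger_{i\sigma}c_{j\sigma}-J\mathcal N,
\qquad
\mathcal N\equiv\sum_{\ell}b^\dagger_\ell b_\ell .
\label{H}
\end{equation}
The index $\ell$ runs over nearest-neighbor bonds. For any $i\ne j$,
$b^\dagger_{ij}=b^\dagger_{ji}=N^{-1/2}\sum\mathcal J_{\sigma\sigma'}
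c^\dagger_{i\sigma}c^\dagger_{j\sigma'}$ creates a singlet, $\mathcal J$ being
the $N\times N$ symplectic unit matrix. For $N=2$,
$b^\dagger_{ij}b_{ij}=\frac14n_in_j-\mathbf S_i\cdot\mathbf S_j$, which is the
usual exchange. By the strong-pairing limit we mean $J,N\to\infty$ with
\begin{equation}
\ln N\ll J/t_0\ll N ,
\label{limit}
\end{equation}
for instance $J=t_0\sqrt N$. As usual for an effective Hamiltonian, we take
this limit for $2M$ electrons on $L^2$ sites, and let $L\to\infty$ afterwards.
No restriction is placed on $0<\delta<1$.

The low-energy states are found as follows. Before double occupancy is
excluded, the nonvanishing commutators are
\[
[b_{ij},b^\dagger_{ij}]=1-\frac{n_i+n_j}{N},\quad
[b_{ij},b^\dagger_{ij'}]=-\frac1N\sum_\sigma c^\dagger_{j'\sigma}c_{j\sigma},
\]
where $j'\neq j$. The first gives $\|b\|^2\le M$, by induction on the electron
number. The $b$'s thus obey the boson algebra up to terms of norm $O(1/N)$, and
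normal ordering yields
\begin{align*}
F_q&\equiv\sum_{\ell_1\ldots\ell_q}b^\dagger_{\ell_1}\cdots
b^\dagger_{\ell_q}b_{\ell_q}\cdots b_{\ell_1}\\
&=\mathcal N(\mathcal N-1)\cdots(\mathcal N-q+1)+O(1/N).
\end{align*}
On $2M$ electrons, $F_{M+1}=0$. The spectrum of $\mathcal N$ therefore lies
within $O(1/N)$ of $\{0,\ldots,M\}$, and $F_M/M!$ is within $O(1/N)$ of the
projector on the uppermost group of levels. Now $\mathcal N$ and $F_M$ commute
with every $n_i$, so we may impose $n_i\le1$. Then
$F_M/M!=\sum_{\mathcal C}|\mathcal C\rangle\langle\mathcal C|$, where
$|\mathcal C\rangle=\prod_{\ell\in\mathcal C}b^\dagger_\ell|0\rangle$ and
$\mathcal C$ is any set of $M$ bonds, or dimers, without common sites. By the
same algebra, products of singlets of any lengths are orthonormal up to
$O(1/N)$.

The exchange thus splits the dimer states by only $O(J/N)$, and puts all other
states higher by at least $J-O(J/N)$. These number fewer than $(NL^2)^{2M}$,
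so their Boltzmann weight vanishes in the limit (\ref{limit}). The norm of the
hopping term is bounded independently of $N$ and $J$. First-order degenerate
perturbation theory is therefore exact in this limit.

A hop from $j$ to an empty site $j'$ replaces the factor $b^\dagger_{ij}$ in
$|\mathcal C\rangle$ by $h(j'-j)\,b^\dagger_{ij'}$. The result is a dimer
state only if $j'$ is again a neighbor of $i$. The dimer has then pivoted about
$i$, either by $90^\circ$ with amplitude $+t'$ or by $180^\circ$ with amplitude
$-t''$. Neither $t$ nor any hopping beyond $t''$ can do this, and $h(0)$ merely
shifts the chemical potential. We finally multiply $|\mathcal C\rangle$ by $-1$
for each dimer along $y$. This reverses the sign of the $90^\circ$ pivots only,
and leaves
\begin{equation}
H_\infty=-t'A_{90}-t''A_{180}.
\label{Hinf}
\end{equation}
Each matrix $A$ has entries 1 between configurations related by one pivot of
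the given angle, and 0 otherwise.

The Gibbs state of (\ref{Hinf}) depends only on $\delta$, $T/t'$, and
$t''/t'$. Let $T_c(\delta)$ be the highest temperature at which a homogeneous
equilibrium state of doping $\delta$ has a phase stiffness. It must then have
the form (\ref{scale}), and with (\ref{low}) we obtain (\ref{law}), where
$C=\sup_\delta\Theta(\delta,\frac12)$. No decoupling has been made, so
vortices and any competing orders of (\ref{Hinf}) are included. In particular,
the curve $T_c(\delta)/T_{c\max}$ is the same for all $r$, as is approximately
observed~\cite{Presland}.

The symmetry is fixed as well. All elements of $e^{-H_\infty/T}$ are
non-negative. So are those of $\sigma_\ell b_\ell$, where $\sigma_\ell=1$ for
bonds along $x$ and $-1$ for bonds along $y$. The thermal averages consequently
obey
\begin{equation}
\sigma_\ell\sigma_{\ell'}\langle b^\dagger_\ell b_{\ell'}\rangle_T\ge0
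\label{sign}
\end{equation}
at all distances, temperatures, and hole dopings. No other pattern of phases
on the bonds can then have a larger pair structure factor than the uniform
$d_{x^2-y^2}$ pattern.

It remains to show that $C$ is finite and positive. For this, and only for
this, we use two standard results on two-dimensional superfluids. The first is
that the superfluid requires $T\le\frac\pi2\rho_s$, where $\rho_s$ is the
stiffness of the pair phase~\cite{NK}. Following Ref.~\cite{Hazra}, we bound
$\rho_s$ by its diamagnetic part. The two kinds of pivot displace the center
of a dimer by $1/\sqrt2$ and 1. Averaging over twists along $x$ and $y$ gives
\[
L^2\rho_s\le\tfrac14t'\langle A_{90}\rangle_T
+\tfrac12t''\langle A_{180}\rangle_T
\le\tfrac12t''\langle A_{90}+A_{180}\rangle_T ,
\]
since $t'\le2t''$ and $\langle A_{90}\rangle_T\ge0$. The norm of
$A_{90}+A_{180}$ is at most its largest row sum, that is, the largest number of
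pivots available to a configuration. There are at most four per empty site,
one about each neighbor, and at most six per dimer. Thus
\begin{equation}
T_c(\delta)\le\pi t''\min\left\{\delta,\ \tfrac34(1-\delta)\right\}.
\label{upper}
\end{equation}
This vanishes in the Mott insulator and is largest at $\delta=\frac37$, which
gives $C\le3\pi/14$.

The second result is that dilute bosons of mass $m^*$ and density $n_b$, with a
short-range repulsion, become superfluid at
$T_c\simeq2\pi n_b/[m^*\ln\ln(1/n_b)]$~\cite{FH}. A single dimer of momentum
$\mathbf K$ has a $2\times2$ Hamiltonian, with diagonal elements
$-2t''\cos K_x$ and $-2t''\cos K_y$ and off-diagonal element
$-4t'\cos\frac12K_x\cos\frac12K_y$. Its lower band has a unique minimum, at
$\mathbf K=0$, where $1/m^*=t'+t''$. The interaction is purely repulsive,
because (\ref{Hinf}) is the Hamiltonian of free bosons on the bonds, restricted
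to configurations without common sites. With $n_b=\frac12(1-\delta)$,
\begin{equation}
T_c\simeq\frac{\pi(1-\delta)\,(t'+t'')}{\ln\ln[1/(1-\delta)]}
\qquad(\delta\to1),
\label{dilute}
\end{equation}
and so $C>0$.

For the full band, (\ref{delta}) confines $t''/t'$ to the interval
$(0.5,\,0.526)$, and to $(0.5,\,0.511)$ for $r\le0.4$. Equations
(\ref{scale}) and (\ref{sign})--(\ref{dilute}) hold as they stand, so
$T_{c\max}/(rt_0)$ lies between two positive constants for all $r<\frac12$. If
$\Theta$ varies smoothly with $t''/t'$, as it does in (\ref{dilute}), the
relative correction to (\ref{law}) is of order $r^4$. We have not proved this
smoothness for general $\delta$.

The large $N$ serves to make the dimer states orthogonal at high density. At
low density it can be dispensed with. Take $N=2$ and replace $-J\mathcal N$ by
\[
J\sum_in_i\Big(1-\sum_{j\,\mathrm{next\,to}\,i}n_j\Big)^2
+J\sum_{\langle ij\rangle}\Big(\mathbf S_i\cdot\mathbf S_j
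+\tfrac34n_in_j\Big).
\]
The two terms commute and are non-negative. Both vanish precisely on singlet
dimers which do not touch, and any other state costs at least $J$. For
$J\to\infty$ we recover (\ref{Hinf}) with a larger hard core, and hence
(\ref{law}) with another $C$. The maximum is now taken over the densities which
that core allows.

In a stack of $n$ layers, hopping between the axial orbitals splits
(\ref{band}) into subbands with ranges $r_1>\ldots>r_n$ and layer amplitudes
$\phi_1,\ldots,\phi_n$~\cite{Pavarini}. Suppose that the exchange and the
constraint act separately within each of $n$ real, orthonormal combinations
$\chi$ of the layers. These could be the layers themselves, or the subbands. A
hop from one combination to another breaks a dimer, and drops out in the limit
(\ref{limit}). We are left with $n$ copies of (\ref{Hinf}) which share only
the chemical potential, and which have
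\begin{equation}
t'_\chi=\sum_\mu|\langle\phi_\mu|\chi\rangle|^2\,t'(r_\mu)\le t'(r_1),
\label{multi}
\end{equation}
and likewise for $t''$. Doping sweeps each copy through its own maximum. With
(\ref{low}), therefore, $T_{c\max}=C\max_\chi t'_\chi\le Cr_1t_0$, with the
same $C$ as for one layer. Equality holds if and only if one of the $\chi$ is
the bonding combination. Within the model, this confirms the inference of
Ref.~\cite{Pavarini}: the multilayers fall on the single-layer line, when
plotted against $r_1$, exactly when the paired electrons are delocalized in the
bonding state. For identical layers with axial coupling $\tau<s/2$, in the
units of $s$, we have $1/(2r_1)=1+s-2\tau\cos[\pi/(n+1)]$. Hence $r_1$ rises
with $n$ and saturates. The observed decline of $T_{c\max}$ beyond
$n\approx3$ is not obtained.

We now turn to weak pairing, and treat the $N=2$ exchange in BCS theory. The
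$d$-wave gap equation is $1=4J\langle v^2\tanh(\xi/2T_c)/2\xi\rangle$, with
$\xi=\varepsilon-\varepsilon_F$. For $J\to0$ it gives
\begin{equation}
\ln\frac{t_0}{T_c}=\frac{t_0}{J\,D[v^2]}+O(1),
\label{BCS}
\end{equation}
where $D[f]\equiv\langle f\,\delta_{\rm D}(w(\mathbf k)-w)\rangle$,
$\delta_{\rm D}$ is the Dirac function, and $w$ now denotes the value at the
Fermi level. Renormalization factors which multiply $t_0$ and $J$, and depend
only on $\delta$, do not affect the argument. The saddle point $(\pi,0)$ lies
at $w=\gamma$, so the Fermi surface is hole-like for $-1<w<\gamma$. We shall
prove that, throughout this range,
\begin{equation}
\left(\partial D[v^2]/\partial r\right)_\delta<0 .
\label{nogo}
\end{equation}

A convenient coordinate along the Fermi surface is $z\equiv v/(1-\gamma u)$,
which is proportional to the amplitude on the axial orbital. From
$w=u+\gamma vz$ we find
\[
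\cos k_{x,y}=\frac{w\pm z}{1\pm\gamma z},\qquad
v=\frac{(1-\gamma w)\,z}{1-\gamma^2z^2}.
\]
The Jacobian from $(w,z)$ to the two cosines is
$2(1-\gamma w)/(1-\gamma^2z^2)^2$. The square of
$(1-\gamma^2z^2)\sin k_x\sin k_y$ equals
$[(1+w)^2-(1+\gamma)^2z^2]\,[(1-w)^2-(1-\gamma)^2z^2]$. We put
\[
z=\bar z\sin\varphi,\quad \bar z\equiv\frac{1+w}{1+\gamma},\quad
\kappa\equiv\frac{(1-\gamma)\,\bar z}{1-w}.
\]
Both $\bar z$ and $\kappa$ are below 1 and increase with $w$. For $f$ even in
$z$,
\begin{equation}
\begin{split}
D[f]={}&\frac{4\,(1-\gamma w)}{\pi^2(1+\gamma)(1-w)}\\
&\times\int_0^{\pi/2}\frac{f\,d\varphi}
{(1-\gamma^2z^2)\sqrt{1-\kappa^2\sin^2\varphi}} .
\end{split}
\label{D}
\end{equation}

Let $Z_0\equiv D[z^2]/D[1]$ and $Z_1\equiv D[v^2z^2]/D[v^2]$. We need three
properties of (\ref{D}). First, $Z_1>Z_0>0$, because $v^2$ increases with
$z^2$ along the contour. Second, $\partial_wZ_1>0$. Indeed, $Z_1/\bar z^2$ is
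the mean of $\sin^2\varphi$ with the weight
\[
\sin^2\varphi\,(1-\nu\sin^2\varphi)^{-3}(1-\kappa^2\sin^2\varphi)^{-1/2},
\]
where $\nu\equiv\gamma^2\bar z^2$. The logarithmic $w$-derivative of this
weight increases with $\varphi$, so its covariance with $\sin^2\varphi$ is
positive. Third, $\partial_wD[v^2z^2]>0$. To see this, substitute
$\tan\psi=\sqrt{1-\nu}\,\tan\varphi$ and use
$1-\nu=(1-\gamma w)(1+\gamma\bar z)/(1+\gamma)$. The result is
\begin{align*}
D[v^2z^2]={}&\frac{4(1+\gamma)^{3/2}}{\pi^2}\cdot
\frac{\sqrt{1-\gamma w}}{1-w}\cdot
\frac{\bar z^4}{(1+\gamma\bar z)^{5/2}}\\
&\times\int_0^{\pi/2}\sin^4\!\psi
\left[1-\frac{\kappa^2\sin^2\psi}{1-\nu\cos^2\psi}\right]^{-1/2}d\psi ,
\end{align*}
and each of the last three factors increases with $w$.

At fixed $\mathbf k$, Eq.~(\ref{band}) gives
$\partial_\gamma w(\mathbf k)=z^2$. Therefore
$\partial_\gamma D[v^2]=-\partial_wD[v^2z^2]$ at fixed $w$, while keeping
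$\delta$ fixed requires $dw/d\gamma=Z_0$. Together,
\begin{align*}
\frac{dD[v^2]}{d\gamma}&=Z_0\,\partial_wD[v^2]-\partial_wD[v^2z^2]\\
&=-(Z_1-Z_0)\,\partial_wD[v^2]-D[v^2]\,\partial_wZ_1 .
\end{align*}
If $\partial_wD[v^2]<0$, the first line is negative. Otherwise the second line
is negative. This proves (\ref{nogo}).

The hole-like range ends on the contour $w=\gamma$, which is
$\tan\frac12k_x\tan\frac12k_y=(1-\gamma)/(1+\gamma)$. For $k$ uniform on
$(0,\pi)$, the variable $x=\ln\tan\frac12k$ has density $1/(\pi\cosh x)$, and
the sum of two such variables has density $2x/(\pi^2\sinh x)$. The Van Hove
doping is thus
\begin{equation}
\delta_{\rm VH}=\frac{8}{\pi^2}\int_0^{2r}
\frac{\operatorname{artanh}\zeta}{\zeta}\,d\zeta>\frac{16\,r}{\pi^2},
\end{equation}
and (\ref{nogo}) applies for all $\delta<\delta_{\rm VH}$. At the observed
optimum, $\delta\approx0.16$, this covers every $r\ge0.1$. Weak pairing does
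benefit from a larger $r$ if the doping is allowed to follow
$\delta_{\rm VH}$~\cite{vH}. But that requires $\delta>0.27$ for $r=0.17$, and
$\delta>0.53$ for $r=0.33$.

The two limits can be compared with the numbers of Ref.~\cite{Pavarini}.
La$_2$CuO$_4$ and Tl$_2$Ba$_2$CuO$_6$ have the same $t$, and $t'/t=0.17$ and
$0.33$. Equation~(\ref{law}) gives $1.9$ for the ratio of their
$T_{c\max}$, with no adjustable parameter. The observed ratio is
$85\,{\rm K}/40\,{\rm K}=2.1$, whereas (\ref{BCS}) at a common doping gives a
ratio below 1. This favors the view that $r$ acts through the phase
stiffness~\cite{Emery,Pavarini}, and (\ref{Hinf}) supplies a reason: the hops
which move a singlet without breaking it are mediated by the axial orbital.

The agreement does not place the materials in the limit (\ref{limit}). They
have $N=2$, $J\approx0.3t$, and nodal quasiparticles, while the terms omitted
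from (\ref{Hinf}) are of relative order $t_0/(rJ)$ and $J/(Nrt_0)$. We have
proved nothing about this intermediate regime, and variables such as the
charge-transfer energy may contribute there. The sign rule (\ref{sign}) also
depends on the valence-bond background, since for hole pairs in a N\'eel state
the same $t'$ opposes $d$-wave pairing~\cite{Martins}. For electron doping,
both signs in (\ref{Hinf}) are reversed. The proof of (\ref{sign}) then fails,
and the lowest dimer state at $\mathbf K=0$ has $s$ symmetry, with
$1/m^*=t'-t''$. The $d$-wave law is thus derived only on the hole-doped side,
which is also where the correlation was found~\cite{Pavarini}. Finally, we have
bounded $C$, but have computed neither it nor the optimal doping. Since
(\ref{Hinf}) has no sign problem, one quantum Monte Carlo determination of
$\Theta(\delta,\frac12)$ would give both for all $r$.

\end{document}
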